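\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{The lake equations with vanishing topography:\\
elliptic estimates by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bresch and M\'etivier on global
existence, uniqueness and regularity for the lake equations when the depth
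vanishes at the shore like a power of the distance. The underlying
$W^{1,p}$ estimate, with a constant linear in $p$, follows from one energy
identity and an interior estimate for the Laplacian. No Green function or
regularity theory for degenerate operators is needed, and the boundary is
never flattened.
\end{abstract}

\section{Introduction}

The depth-averaged horizontal velocity $v(t,x)$ of an inviscid fluid in a
shallow basin, with surface $\Omega\subset\RR^2$ and depth $b(x)$, is modelled
by the lake equations
\begin{equation}\label{lake}
\left\{
\begin{aligned}
&\D_t(bv)+\dv(bv\otimes v)+b\na P=0 &&\text{in }\Omega,\\
&\dv(bv)=0 &&\text{in }\Omega,\\
&(bv)\cdot\nu=0 &&\text{on }\D\Omega,
\end{aligned}\right.
\end{equation}
where $P$ is the pressure and $\nu$ is the outer unit normal. The potential
vorticity $\omega=b^{-1}\curl v$ is carried by the flow, so it is natural to
look for solutions with $\omega$ bounded.

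\medskip
\noindent{\it The nondegenerate case.}
For constant $b$, \eqref{lake} is the Euler system. Yudovich \cite{Yu} derived
uniqueness for bounded vorticity from the fact that $\|\na v\|_{L^p}$ grows at
most linearly in $p$. Levermore, Oliver and Titi \cite{LOT} extended his
theorem to depths with a positive lower bound.

\medskip
\noindent{\it The degenerate case.}
Bresch and M\'etivier \cite{BM} treated smooth bounded domains with
\begin{equation}\label{b}
\begin{gathered}
b=\vp^a,\qquad a>0,\qquad \vp\in C^\infty(\overline\Omega),\\
\vp>0\ \text{ in }\Omega,\qquad
\vp=0\ \text{ and }\ \na\vp\ne0\ \text{ on }\D\Omega .
\end{gathered}
\end{equation}
We make this assumption throughout. They write the stream function as
$\vp^{a+1}\Phi$ and estimate $\Phi$ in three stages: an analysis in the normal
variable in boundary charts, H\"older estimates based on the degenerate
Schauder theory of \cite{BCM}, and kernel bounds for a parametrix built on the
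fundamental solution of \cite{GS}. Lacave, Nguyen and Pausader \cite{LNP}
showed that existence only requires energy bounds, and quote \cite{BM} for the
estimate that gives uniqueness. Al Taki and Lacave \cite{AL} return to the
elliptic problem, and near the shore they also rely on \cite{BCM,GS,BM}.
For a fixed exponent $p$, Sobolev estimates for operators of this type have
been obtained by several other methods, see \cite{Ko,FMPP,DP,MNS}. For
uniqueness, however, one needs the growth of the constant as $p\to\infty$.

\medskip
\noindent{\it The method.}
This growth can be read off an energy identity. In the half-plane, with
$\vp=x_2$, the equation for $\Phi$ is $x_2\Delta\Phi+(a+2)\D_2\Phi=f$. Suppose
that $\Phi$ is smooth up to the boundary with bounded support, and put
$w=\D_1\Phi$. Differentiating the equation and multiplying by
$-x_2|w|^{p-2}w$ gives
\[
(p-1)\int x_2^2|w|^{p-2}|\na w|^2+\frac ap\int|w|^p
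=(p-1)\int x_2f\,|w|^{p-2}\D_1w ,
\]
whence $\|w\|_{L^p}\le\frac{p}{2\sqrt a}\|f\|_{L^p}$. We show that the same
computation works for the whole gradient, directly in $\Omega$. To justify it
we replace $\vp$ by $\vp+\eps$ and impose a Neumann condition on $\Phi$, for
which the boundary terms have the good sign. The second derivatives then come
from an interior estimate, arranged so that the factor $p$ is not paid twice.

Several ingredients are borrowed. The unknown $\Phi$ is that of \cite{BM}.
Testing a differentiated equation with a power of the gradient is the integral
Bernstein method, see Lions \cite{Li}. The scheme consisting of a weighted
$L^p$ energy inequality followed by rescaled interior estimates is that of
Krylov \cite{Kr}. Dong and Ryu \cite{DR} apply it to degenerate equations in a
half-space, and their argument is the closest to ours that we know.
Approximation by nondegenerate problems is also usual, see for example
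\cite{FMPP}. What is added here is the global identity for $\na\Phi$, the
regularization that fits it, and the control of the dependence on $p$. From
elliptic theory we take only the Calder\'on--Zygmund inequality for the
Laplacian in $\RR^n$, and the smoothness of solutions of a uniformly elliptic
Robin problem with smooth data.

Section 2 states the theorems. Section 3 reduces the elliptic estimate to a
scalar problem and regularizes it. The energy identity is the subject of
Section 4, and the elliptic estimate is completed in Section 5. Section 6
treats the evolution problem.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
$\|u\|_{W^{1,p}}=\|u\|_p+\|\na u\|_p$. The letters $c,C$ denote positive
constants that depend only on $\Omega$, $\vp$ and $a$. Any other dependence is
shown by a subscript.

\section{Main results}

Let $\Omega\subset\RR^2$ be smooth, bounded and simply connected. With the
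conventions $\curl v=\D_2v^1-\D_1v^2$ and $\na^\perp=(\D_2,-\D_1)$, the
velocity is recovered from $f=b\omega$ through the system
\begin{equation}\label{divcurl}
\dv(bv)=0,\qquad (bv)\cdot\nu|_{\D\Omega}=0,\qquad \curl v=f .
\end{equation}
For $bv\in L^2(\Omega)$, the last equation is understood in
$\mathcal D'(\Omega)$ and the first two mean that
\begin{equation}\label{orth}
\int_\Omega bv\cdot\na h=0\qquad\text{for all }h\in H^1(\Omega).
\end{equation}
The extension of $bv$ by zero is then divergence free in $\RR^2$, and its
stream function is constant on the connected set
$\RR^2\setminus\overline\Omega$. Hence \eqref{divcurl} is equivalent to
$bv=\na^\perp\Psi$ with
\begin{equation}\label{stream}
\dv(b^{-1}\na\Psi)=f\ \text{ in }\mathcal D'(\Omega),\qquad
\Psi\in H^1_0(\Omega).
\end{equation}
By Theorem \ref{scalar} below, for $f\in L^2$ this problem has exactly one
solution $\Psi=Kf$, and $b^{-1}\na\Psi\in L^2$. In particular $Kf$ is the
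finite energy solution used in \cite{BM}, and the following definition agrees
with theirs.

\begin{defi}\label{def}
A weak solution on $[0,T]$ with datum $\omega_0\in L^\infty(\Omega)$ is a pair
$(v,\omega)$ such that

{\rm i)} $\omega\in L^\infty((0,T)\times\Omega)$ and
$b\omega\in C([0,T];L^\infty_{w*}(\Omega))$;

{\rm ii)} $bv=\na^\perp K(b\omega)\in C([0,T];L^2(\Omega))$;

{\rm iii)} for every $\zeta\in C^1([0,T]\times\overline\Omega)$ and every
$t\in[0,T]$,
\begin{equation}\label{weak}
\int_\Omega b\,\omega(t)\zeta(t)-\int_\Omega b\,\omega_0\zeta(0)
=\int_0^t\!\!\int_\Omega\omega\,(b\,\D_t\zeta+bv\cdot\na\zeta).
\end{equation}
The solution is global if this holds for every $T>0$.
\end{defi}

The next two statements contain Theorems 2.2 and 2.3 of \cite{BM}.

\begin{theo}\label{main}
{\rm i)} {\bf (Regularity)} Every weak solution satisfies
$\omega\in C([0,T];L^r(\Omega))$ and $v\in C([0,T];W^{1,r}(\Omega))$ for
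$1\le r<\infty$. At each time, $v\cdot\nu=0$ on $\D\Omega$ and
\begin{equation}\label{gradv}
\|\na v\|_p\le Cp\,\|b\omega\|_p\qquad(2\le p<\infty).
\end{equation}

{\rm ii)} {\bf (Existence)} Every $\omega_0\in L^\infty(\Omega)$ is the datum
of a global weak solution.

{\rm iii)} {\bf (Uniqueness)} Two weak solutions on $[0,T]$ with the same
datum coincide.
\end{theo}

\begin{theo}\label{elliptic}
Let $2\le p<\infty$, and let $bv\in L^2(\Omega)$ and $f\in L^p(\Omega)$
satisfy \eqref{divcurl}. Then $v\in W^{1,p}(\Omega)$ and
\begin{equation}\label{mainest}
\|v\|_{W^{1,p}}\le Cp\,\|f\|_p .
\end{equation}
If $p>2$, then moreover
$\|v\|_{C^{1-2/p}(\overline\Omega)}\le C_p\|f\|_p$ and $v\cdot\nu=0$ on
$\D\Omega$.
\end{theo}

\begin{rem}
In \cite{BM}, estimate \eqref{mainest} is proved for $p\ge p_0>2$, with
$\|bv\|_2$ added to $\|f\|_p$; uniformity down to $p=2$ is indicated there in
a remark. Their statement also mentions domains of $\RR^n$. The reduction of
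\eqref{divcurl} to a stream function is planar, and what they prove in
dimension $n$ is the estimate for \eqref{stream} (their Theorem 3.1). We too
prove it in every dimension. We do not consider their auxiliary extension to
variable coefficients (their Theorem 3.2), which the two theorems above do not
require.
\end{rem}

\section{Regularization}

In Sections 3--5, $\Omega$ is any smooth bounded domain of $\RR^n$, $n\ge1$,
and $b$ is given by \eqref{b}. We set
\[
N=\na\vp,\qquad m=a+2,
\]
so that $\nu=-N/|N|$ on $\D\Omega$. If $\Psi=\vp^{a+1}\Phi$, then
\begin{equation}\label{flux}
b^{-1}\na\Psi=\vp\na\Phi+(a+1)\Phi N .
\end{equation}
The quantity to be estimated is therefore
\[
W=(\Phi,\ \vp\na\Phi).
\]

\begin{theo}\label{scalar}
For $2\le p<\infty$ and $f\in L^p(\Omega)$, problem \eqref{stream} has a
unique solution. It is of the form $\Psi=\vp^{a+1}\Phi$, with
\begin{equation}\label{West}
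\|W\|_{W^{1,p}}\le Cp\,\|f\|_p .
\end{equation}
\end{theo}

Thus $\Phi\in W^{1,p}$ and $\vp\Phi\in W^{2,p}$. For $p>n$, Morrey's embedding
bounds $\Phi$ and $\na(\vp\Phi)$ in $C^{1-n/p}(\overline\Omega)$.

\begin{proof}[Proof of Theorem \ref{elliptic}, given Theorem \ref{scalar}]
By \eqref{flux}, $v=\vp\na^\perp\Phi+(a+1)\Phi\na^\perp\vp$. So \eqref{West}
gives \eqref{mainest}, and Morrey's embedding gives the H\"older bound. For
$p>2$ the function $v\cdot N$ is continuous on $\overline\Omega$, and
$(v\cdot N)/\vp=\na^\perp\Phi\cdot N$ is integrable. Since $1/\vp$ is not
integrable near any boundary point, $v\cdot N$ vanishes on $\D\Omega$.
\end{proof}

\noindent{\it A nondegenerate problem.}
For $0<\eps\le1$ put
\[
\rho=\vp+\eps,\qquad \cL_\eps\Phi=\rho\Delta\Phi+mN\cdot\na\Phi .
\]

\begin{lem}\label{robin}
For $f\in C^\infty(\overline\Omega)$ there is
$\Phi\in C^\infty(\overline\Omega)$, depending linearly on $f$, such that
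$\D_\nu\Phi=0$ on $\D\Omega$,
\begin{equation}\label{regeq}
\dv\big(\rho\na\Phi+(a+1)\Phi N\big)=\cL_\eps\Phi+(a+1)\Phi\Delta\vp=f ,
\end{equation}
and $W=(\Phi,\vp\na\Phi)$ satisfies, uniformly in $\eps$,
\begin{equation}\label{low}
\|\vp^{a+1}W\|_2\le C\|f\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Consider the uniformly elliptic Robin problem
\[
\dv(\rho^{-a}\na\psi)=f\ \text{ in }\Omega,\qquad
\eps\D_\nu\psi+(a+1)|N|\psi=0\ \text{ on }\D\Omega .
\]
Its quadratic form satisfies
\[
\int_\Omega\rho^{-a}|\na\psi|^2
+\frac{a+1}{\eps^{a+1}}\int_{\D\Omega}|N|\psi^2\ge c\,\|\psi\|_{H^1}^2 ,
\]
because both weights are bounded below independently of $\eps$. The
Lax--Milgram lemma gives a unique solution, with
$\|\psi\|_{H^1}\le C\|f\|_2$. As the data and coefficients are smooth,
$\psi\in C^\infty(\overline\Omega)$ (\cite[Theorem 6.31]{GT}, \cite{ADN}).

Set $\Phi=\rho^{-a-1}\psi$. Then
$\rho^{-a}\na\psi=\rho\na\Phi+(a+1)\Phi N$, which gives \eqref{regeq}. The
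formula $\rho^{a+2}\na\Phi=\rho\na\psi-(a+1)\psi N$ gives $\D_\nu\Phi=0$.
Since $\vp\le\rho\le C$, it also gives
$|\vp^{a+1}W|\le C(|\psi|+|\na\psi|)$, hence \eqref{low}.
\end{proof}

\section{Gradient estimates of $\Phi$}

The following proposition contains all the analysis at the shore.

\begin{prop}\label{grad}
There are $c_0\in(0,1]$ and $C$ with the following property. If
$2\le p<\infty$, $0<\eps\le c_0/p$, and $\Phi\in C^\infty(\overline\Omega)$
satisfies $\D_\nu\Phi=0$ on $\D\Omega$, then
\[
\|\na\Phi\|_p\le Cp\,\big(\|\cL_\eps\Phi\|_p+\|\vp\na\Phi\|_p\big).
\]
\end{prop}

\begin{proof}
Write $F=\cL_\eps\Phi$, $U=\na\Phi$, $S=\na^2\Phi$ and $V=|U|^{p-2}U$. The
field $V$ is of class $C^1$ on $\overline\Omega$. Let $e=U/|U|$, with $e$ any
unit vector where $U=0$.

\medskip
\noindent{\bf a)} {\it The identity.}
Differentiating $F=\rho\Delta\Phi+mN\cdot U$, we find
\[
\rho\na F-FN=\rho^2\Delta U+m\rho(N\cdot\na)U-m(N\cdot U)N+m\rho(\na^2\vp)U,
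\]
the terms in $\Delta\Phi$ having cancelled. Since $m-2=a$, this reads
\[
-\sum_j\D_j(\rho^2\D_jU)-a\rho(N\cdot\na)U+m(N\cdot U)N
=-\na(\rho F)+2FN+m\rho(\na^2\vp)U .
\]
Take the scalar product with $V$ and integrate by parts. We use
$V\cdot\D_jU=\frac1p\D_j|U|^p$ and $\dv(\rho N)=|N|^2+\rho\Delta\vp$ in
$\Omega$, and $\rho=\eps$, $N\cdot\nu=-|N|$, $V\cdot\nu=0$ on $\D\Omega$. The
result is
\begin{equation}\label{identity}
\begin{aligned}
&\int_\Omega\Big(\rho^2Q+m(N\cdot U)^2|U|^{p-2}+\frac ap|N|^2|U|^p\Big)+I\\
&\qquad=\int_\Omega F\,(\rho\dv V+2N\cdot V)
+\int_\Omega\rho\Big(m\,e\cdot(\na^2\vp)e-\frac ap\Delta\vp\Big)|U|^p ,
\end{aligned}
\end{equation}
where
\begin{align*}
Q&=\sum_j\D_jU\cdot\D_jV=|U|^{p-2}\big(|S|^2+(p-2)|Se|^2\big),\\
I&=\eps\int_{\D\Omega}\Big(\frac ap|N||U|^p-\eps\,V\cdot S\nu\Big).
\end{align*}

\noindent{\bf b)} {\it The boundary term.}
On $\D\Omega$ the function $N\cdot U$ vanishes and $U$ is tangent.
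Differentiating $N\cdot U$ along $U$ gives $U\cdot SN=-U\cdot(\na^2\vp)U$.
Hence $|V\cdot S\nu|\le C|U|^p$ on $\D\Omega$. As $|N|\ge c$ there, we have
$I\ge0$ for $\eps\le c_0/p$ if $c_0$ is small enough.

\medskip
\noindent{\bf c)} {\it The source term.}
We have $\dv V=|U|^{p-2}\big(\tr S+(p-2)\,e\cdot Se\big)$ and
$|\tr S|\le\sqrt n\,|S|$. By the Cauchy--Schwarz inequality,
$(\dv V)^2\le(n+p-2)|U|^{p-2}Q$. Therefore
\begin{align*}
\rho F\dv V&\le\rho^2Q+\frac{n+p-2}{4}F^2|U|^{p-2},\\
2F\,N\cdot V&\le m(N\cdot U)^2|U|^{p-2}+\frac1mF^2|U|^{p-2}.
\end{align*}
Inserting these bounds in \eqref{identity}, and using $m\ge2$, we are left
with
\[
\frac ap\int_\Omega|N|^2|U|^p
\le\frac{n+p}{4}\int_\Omega F^2|U|^{p-2}+C\int_\Omega(\vp+\eps)|U|^p .
\]
Now $|N|^2+\vp\ge c$ on $\overline\Omega$, so H\"older's inequality yields
\[
\|U\|_p^p\le Cp^2\|F\|_p^2\|U\|_p^{p-2}
+Cp\,\|\vp U\|_p\|U\|_p^{p-1}+Cp\,\eps\|U\|_p^p .
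\]
After decreasing $c_0$, the last term is absorbed by the left side. Thus
$\|U\|_p^2\le Cp^2\|F\|_p^2+Cp\|\vp U\|_p\|U\|_p$, and the proposition
follows.
\end{proof}

\section{$L^p$ estimates}

It remains to bound $\vp\na^2\Phi$. Since $\|\na\Phi\|_p$ may already be of
order $p$, it must enter this bound with a constant independent of $p$.

\subsection{Preliminary results}

The Calder\'on--Zygmund inequality states that, if $w$ has compact support in
$\RR^n$ and $\Delta w\in L^p$, then
\begin{equation}\label{CZ}
\|\na^2w\|_{L^p(\RR^n)}\le C_n\,p\,\|\Delta w\|_{L^p(\RR^n)}
\qquad(2\le p<\infty),
\end{equation}
see \cite[Chapters II and III]{St}. We use it in the following local form.

\begin{lem}\label{local}
Let $B_r\subset B_{2r}$ be concentric balls, and let $u,g,h$ be smooth on
$\overline B_{2r}$, with $\Delta u=g+h$. For $2\le p<\infty$,
\[
r\|\na^2u\|_{L^p(B_r)}\le C_n\big(p\,r\|g\|_{L^p(B_{2r})}
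+r^2\|\na h\|_{L^p(B_{2r})}+\|\na u\|_{L^p(B_{2r})}\big).
\]
\end{lem}

\begin{proof}
By translation and scaling, we take the centre to be $0$ and $r=1$. Let $E$ be
the fundamental solution of $\Delta$, multiplied by a function of
$C_0^\infty(B_1)$ equal to $1$ near $0$. Then $E\in W^{1,1}(\RR^n)$ and
$\Delta E=\delta_0-R$ with $R\in C_0^\infty(B_1)$. Extend $g$ by zero and put
$w=E*g$. On $B_1$ we have $u=w+E*h+R*u$, so
\[
\D_i\D_ju=\D_i\D_jw+\D_iE*\D_jh+\D_iR*\D_ju .
\]
As $w$ has compact support and $\Delta w=g-R*g$, the first term is estimated
by \eqref{CZ}. The other two are convolutions with fixed $L^1$ kernels, and
Young's inequality bounds them uniformly in $p$.
\end{proof}

\subsection{Second derivatives}

\begin{prop}\label{hess}
For $2\le p<\infty$, $0<\eps\le1$ and $\Phi\in C^\infty(\overline\Omega)$,
\[
\|\vp\na^2\Phi\|_p\le C\big(p\,\|\cL_\eps\Phi\|_p+\|\na\Phi\|_p\big).
\]
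\end{prop}

\begin{proof}
Let $F=\cL_\eps\Phi$. Then $\Delta\Phi=g+h$ with $g=F/\rho$ and
$h=-mN\cdot\na\Phi/\rho$. Since $\vp\le\rho$,
\begin{equation}\label{gh}
\vp|g|\le|F|,\qquad \vp^2|\na h|\le C\big(\vp|\na^2\Phi|+|\na\Phi|\big).
\end{equation}

Let $0<\kappa\le1$ satisfy $\kappa\|N\|_\infty\le1/4$. The function
$r=\kappa\vp$, extended by zero, is $\frac14$-Lipschitz on $\RR^n$. For
$x\in\Omega$ we thus have $\frac12r(x)\le r\le\frac32r(x)$ on the closure of
$B(x,2r(x))$, which is therefore contained in $\Omega$. For $y\in\Omega$ and
$j=1,2$, the set $\{x:|x-y|<jr(x)\}$ contains $B(y,r(y)/2)$ and is contained
in $B(y,4r(y))$. By Fubini's theorem, for every measurable $G\ge0$,
\[
\frac1{C_n}\int_\Omega G
\le\int_\Omega\Big(\int_{B(x,jr(x))}G\Big)\frac{dx}{r(x)^n}
\le C_n\int_\Omega G\qquad(j=1,2).
\]
Apply Lemma \ref{local} on $B(x,2r(x))$, raise to the power $p$, integrate
against $r(x)^{-n}dx$ and take the $p$-th root. This gives
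\[
\|r\na^2\Phi\|_p\le C_n\big(p\|rg\|_p+\|r^2\na h\|_p+\|\na\Phi\|_p\big).
\]
By \eqref{gh}, with $C$ independent of $\kappa$, $p$ and $\eps$,
\[
\kappa\|\vp\na^2\Phi\|_p
\le C\big(p\|F\|_p+\kappa^2\|\vp\na^2\Phi\|_p+\|\na\Phi\|_p\big).
\]
All these norms are finite. Fixing $\kappa$ so that $C\kappa\le1/2$ ends the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{scalar}}

\noindent{\bf a)} {\it Uniform bounds.}
Let $f$ be smooth and let $\Phi$ be given by Lemma \ref{robin}. By
\eqref{regeq}, $|\cL_\eps\Phi|\le|f|+C|W|$. Propositions \ref{grad} and
\ref{hess} therefore give
\begin{equation}\label{apriori}
\|W\|_{W^{1,p}}\le Cp\,\big(\|f\|_p+\|W\|_p\big)
\qquad(2\le p<\infty,\ \eps\le c_0/p).
\end{equation}

To remove the last term, consider first the two exponents $q=2$ and $q=n+1$.
The embedding $W^{1,q}\subset L^q$ is compact, and multiplication by
$\vp^{a+1}$ is continuous and injective from $L^q$ to $L^2$. Hence (Ehrling's
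lemma), for every $\eta>0$,
\[
\|Z\|_q\le\eta\|Z\|_{W^{1,q}}+C_\eta\|\vp^{a+1}Z\|_2
\qquad\text{for all }Z\in W^{1,q}(\Omega).
\]
Taking $Z=W$ and $\eta$ small, we deduce from \eqref{apriori} and \eqref{low}
that $\|W\|_{W^{1,q}}\le C\|f\|_q$ for both exponents, when
$\eps\le c_0/(n+1)$. For such $\eps$ it follows that
\[
\|W\|_p\le C\|f\|_p\qquad(2\le p<\infty).
\]
Indeed, for $p\le n+1$ this is the Riesz--Thorin theorem applied to the linear
map $f\mapsto W$. For $p\ge n+1$, the embedding $W^{1,n+1}\subset L^\infty$
gives $\|W\|_p\le C\|W\|_\infty\le C\|f\|_{n+1}\le C\|f\|_p$. Returning to
\eqref{apriori}, we obtain \eqref{West} for the regularized problem whenever
$\eps\le c_0/(p+n)$.

\medskip
\noindent{\bf b)} {\it Existence.}
Fix $p$ and $f\in L^p$. Choose $f_\eps\in C^\infty(\overline\Omega)$ tending
to $f$ in $L^p$, and let $\Phi_\eps$, $W_\eps$ be given by Lemma \ref{robin}.
By a), along a sequence $\eps\to0$, $W_\eps$ converges weakly in $W^{1,p}$ to
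some $W=(\Phi,\vp\na\Phi)$ satisfying \eqref{West}. The limit of \eqref{regeq}
is $\dv(\vp\na\Phi+(a+1)\Phi N)=f$. The function $\Psi=\vp^{a+1}\Phi$ belongs
to $H^1_0$, because $\vp^{a+1}\in C^1(\overline\Omega)$ vanishes on
$\D\Omega$. By \eqref{flux}, it solves \eqref{stream}.

\medskip
\noindent{\bf c)} {\it Uniqueness.}
Let $u\in H^1_0$ satisfy $\dv(b^{-1}\na u)=0$. Let $\Psi=\vp^{a+1}\Phi$ be the
solution built in b) for $f=u$ and $p=2$; note that $b^{-1}\na\Psi\in L^2$.
Put $\chi_\delta=\theta(\vp/\delta)$, where $\theta$ is smooth, $\theta=0$ on
$(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. The function
$\chi_\delta\Psi\in H^1$ has compact support, so it is an admissible test
function for the equation of $u$:
\[
0=\int_\Omega\chi_\delta\,\na u\cdot b^{-1}\na\Psi
+\int_\Omega\Phi\,\na u\cdot\vp\na\chi_\delta .
\]
As $\delta\to0$, $\vp\na\chi_\delta$ stays bounded and tends to $0$ pointwise.
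By dominated convergence,
$0=\int_\Omega\na u\cdot b^{-1}\na\Psi=-\int_\Omega u^2$. \qed

\section{Proof of the existence, uniqueness and regularity theorem}

We return to the setting of Section 2 and prove Theorem \ref{main}. For
$f,g\in L^2$, testing the equation of $Kf$ with $Kg$ gives
\begin{equation}\label{sym}
-\int_\Omega f\,Kg=\int_\Omega b^{-1}\na Kf\cdot\na Kg .
\end{equation}
Since $b^{-1}\ge c$, it follows that $K$ extends to a bounded symmetric
operator from $H^{-1}$ to $H^1_0$. Next, \eqref{weak} implies
\begin{equation}\label{integral}
b\omega(t)=b\omega_0-\int_0^t\dv(\omega\,bv)\,ds\qquad\text{in }H^{-1},
\end{equation}
so $b\omega$ is Lipschitz in time with values in $H^{-1}$. Finally, by
Rellich's theorem the set $\cB_M=\{g:|g|\le Mb\}$ is compact in $H^{-1}$. On
this set, convergence in $H^{-1}$ is equivalent to weak-$*$ convergence in
$L^\infty$ of $g$, and also of $g/b$.

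These remarks show that the continuity required in Definition \ref{def} is
automatic. If $\omega\in L^\infty((0,T)\times\Omega)$ and
$bv\in L^\infty(0,T;L^2)$ satisfy \eqref{weak}, and \eqref{divcurl} with
$f=b\omega$, for almost every $t$, then they form a weak solution after a
change on a null set of times.

\bigskip
\noindent{\bf Regularity in space.}
Theorem \ref{elliptic}, applied at each time with $f=b\omega(t)$, gives
\eqref{gradv} and $v\cdot\nu=0$. It also shows that $v$ is bounded on
$[0,T]\times\Omega$.

\bigskip
\noindent{\bf Existence of a global weak solution.}
As in \cite{LNP}, energy bounds suffice. We use an explicit time
discretization. Let $M=\|\omega_0\|_\infty$. For $k\ge1$ put $t_j=j/k$ and
$\omega_k(0)=\omega_0$. Given $\omega_k(t_j)$, choose
$\psi_{k,j}\in C_0^\infty(\Omega)$ with
\[
\|\psi_{k,j}-K(b\omega_k(t_j))\|_{H^1}\le1/k .
\]
Between $t_j$ and $t_{j+1}$, let $\omega_k$ be transported by
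$v_k=b^{-1}\na^\perp\psi_{k,j}$. This field is smooth and compactly supported,
and its flow preserves $b\,dx$ because $\dv(bv_k)=0$. Hence $(v_k,\omega_k)$
satisfies \eqref{weak}, and for all $t\ge0$
\[
|\omega_k(t)|\le M,\qquad
\int_\Omega b\,\omega_k(t)^2=\int_\Omega b\,\omega_0^2,\qquad
\|bv_k(t)\|_2\le CM+1 .
\]
By \eqref{integral}, the maps $t\mapsto b\omega_k(t)\in\cB_M$ are uniformly
Lipschitz in $H^{-1}$. By Ascoli's theorem, a subsequence converges in
$H^{-1}$, locally uniformly in $t$, to a continuous map
$t\mapsto b\omega(t)\in\cB_M$. Then $bv_k\to bv:=\na^\perp K(b\omega)$ in
$L^2$, locally uniformly in $t$, and $\omega_k(t)\to\omega(t)$ weakly-$*$ for
each $t$. We can thus pass to the limit in \eqref{weak}, and $(v,\omega)$ is a
global weak solution. By lower semicontinuity it satisfies
\begin{equation}\label{enstrophy}
\int_\Omega b\,\omega(t)^2\le\int_\Omega b\,\omega_0^2\qquad(t\ge0).
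\end{equation}

\bigskip
\noindent{\bf Uniqueness of weak solutions.}
We follow Yudovich \cite{Yu}. Let $(v_1,\omega_1)$ and $(v_2,\omega_2)$ have
the same datum. Set $v=v_1-v_2$, $g=b(\omega_1-\omega_2)=\curl v$ and
$\Psi=Kg$. By \eqref{sym},
\[
y(t):=\int_\Omega b|v|^2=-\langle g,Kg\rangle .
\]
By \eqref{integral}, $y$ is Lipschitz, $y(0)=0$, and for almost every $t$
\[
y'=-2\int_\Omega b(\omega_1v_1-\omega_2v_2)\cdot\na\Psi
=-2\int_\Omega(\curl v)\,v_1\cdot\na\Psi ,
\]
where we used $v\cdot\na\Psi=0$. Since $\na\Psi=b(-v^2,v^1)$, we have
\[
-(\curl v)\na\Psi=b\big((v\cdot\na)v-\tfrac12\na|v|^2\big).
\]
The functions $|v|^2$ and $v\cdot v_1$ belong to $H^1$, so \eqref{orth} gives
$\int bv_1\cdot\na|v|^2=0$ and $\int bv\cdot\na(v\cdot v_1)=0$. Therefore
\[
y'=2\int_\Omega b\,v_1\cdot(v\cdot\na)v=-2\int_\Omega b\,v\cdot(v\cdot\na)v_1 .
\]
By the regularity in space, there are $A,L>0$ such that $b|v|^2\le L$ and
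$2\|\na v_1\|_p\le Ap$ on $[0,T]$, for all $p\ge2$. H\"older's inequality
gives
\[
y'\le Ap\,L^{1/p}y^{1-1/p}.
\]
Thus $\frac{d}{dt}(y+\eta)^{1/p}\le AL^{1/p}$ for every $\eta>0$, and so
$y(t)\le L(At)^p$. Letting $p\to\infty$, we get $y(t)=0$ for $t\le1/(2A)$.
Finitely many repetitions cover $[0,T]$. Hence $v_1=v_2$ and
$\omega_1=\omega_2$.

\bigskip
\noindent{\bf Regularity in time.}
By uniqueness, every weak solution satisfies \eqref{enstrophy}. For
$0<s\le T$, the pair $(-v(s-t),-\omega(s-t))$ is a weak solution on $[0,s]$
with datum $-\omega(s)$. Applying \eqref{enstrophy} to it gives the reverse
inequality, so $\int_\Omega b\,\omega(t)^2$ is constant. Being weakly
continuous in $L^2(b\,dx)$ with constant norm, $\omega$ is strongly continuous
in that space. As $b>0$ in $\Omega$ and $\omega$ is bounded, it follows that
$\omega\in C([0,T];L^r(\Omega))$ for every $r<\infty$. Finally,
\eqref{mainest} applied to $v(t)-v(s)$ shows that
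$v\in C([0,T];W^{1,r}(\Omega))$. \qed

\end{document}
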